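\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\F}{\bm{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\fr}{\mathrm{free}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\opnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\begin{document}
\begin{center}
{\Large\bf The sharp Sobolev threshold for the motion of\\[0.5ex] an inextensible closed string}
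\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Iguchi and Takayama proved that the initial value problem for an inextensible closed string in $\mathbb{R}^3$ is locally well-posed in $H^m\times H^{m-1}$ for integers $m\geq3$.
We show that the threshold is exactly $m=\frac52$.
For every real $m\geq\frac52$ we prove existence, unconditional uniqueness, and continuous dependence on the data.
For every $m<\frac52$ we construct planar data from which two different solutions emanate.
Both are classical solutions with strictly positive tension, and both are strong limits of smooth solutions.
They leave the plane through a cascade of parametric resonances caused by colliding wave packets.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\x(s,t)\in\mathbb{R}^3$ be the position and $\tau(s,t)$ the tension of an inextensible closed string, where $s\in\T=\mathbb{R}/2\pi\mathbb{Z}$ is the arc length.
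Writing a dot for $\partial_t$ and a prime for $\partial_s$, we study the problem
\begin{equation}\label{Eq}
\ddot{\x}=(\tau\x')',\qquad |\x'|=1,\qquad (\x,\dot{\x})|_{t=0}=(\x_0^{\rm in},\x_1^{\rm in}).
\end{equation}
The data are always assumed to satisfy
\begin{equation}\label{CC}
|\x_0^{{\rm in}\,\prime}|=1,\qquad \x_0^{{\rm in}\,\prime}\cdot\x_1^{{\rm in}\,\prime}=0.
\end{equation}
For a real number $m\geq2$, a \emph{solution of class $H^m$} is a distributional solution such that
\begin{equation}\label{Class}
\x\in C^0([0,T];H^m)\cap C^1([0,T];H^{m-1}),\qquad \tau\in C^0([0,T];H^1).
\end{equation}
Its unit tangent $\uu=\x'$ satisfies
\begin{equation}\label{Equ}
\ddot{\uu}=(\tau\uu)'',\qquad L\tau=|\dot{\uu}|^2,\qquad\mbox{where}\quad L=-\partial_s^2+|\uu'|^2.
\end{equation}
The second equation is the scalar product of the first one with $\uu$.

Iguchi and Takayama \cite[Theorem 1.1]{IT} proved that, for an integer $m\geq3$ and data in $H^m\times H^{m-1}$ with non-constant velocity, \eqref{Eq} has a unique local solution of class $H^m$.
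Their existence time depends only on an upper bound for the $H^3\times H^2$ norm and a lower bound for $\|\x_1^{{\rm in}\,\prime}\|_{L^2}$.
They left open the case $m=2$, pointing to the estimate of $\dot\tau$ as the obstacle.
Our first theorem lowers the regularity to $m=\frac52$.

\begin{theorem}\label{Th:WP}
For every $M_*\geq1$ there are $T,C>0$ with the following property.
Let $m\geq\frac52$ be real, and let $(\x_0^{\rm in},\x_1^{\rm in})\in H^m\times H^{m-1}$ satisfy \eqref{CC} and
\begin{equation}\label{Data}
\|\x_1^{{\rm in}\,\prime}\|_{L^2}\geq M_*^{-1},\qquad \|\x_0^{\rm in}\|_{H^{5/2}}+\|\x_1^{\rm in}\|_{H^{3/2}}\leq M_*.
\end{equation}
Then \eqref{Eq} has a solution of class $H^m$ on $[0,T]$ with $\tau\geq C^{-1}$.
It is the only solution of class $H^{5/2}$, and it depends continuously, in the norms of \eqref{Class}, on the data in $H^m\times H^{m-1}$.
\end{theorem}

\begin{remark}
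By \eqref{Equ}, the tension belongs to $C^0([0,T];H^m)$ if $m>\frac52$, and to $C^0([0,T];H^r)$ for all $r<\frac52$ if $m=\frac52$.
\end{remark}

The second theorem shows that this range of $m$ is optimal.

\begin{theorem}\label{Th:NU}
Let $2\leq m<\frac52$.
There exist $T>0$, data $(\x_0^{\rm in},\x_1^{\rm in})\in H^m\times H^{m-1}$ with values in $\mathbb{R}^2\times\{0\}$ satisfying \eqref{CC} and $\x_1^{{\rm in}\,\prime}\not\equiv\bm0$, and two solutions $(\x^\pm,\tau)$ of \eqref{Eq} of class $H^m$ on $[0,T]$ such that:
\begin{enumerate}
\item[{\rm(i)}] $\x^+$ and $\x^-$ differ on $[0,T']$ for every $T'\in(0,T]$;
\item[{\rm(ii)}] $\x^\pm\in C^2(\T\times[0,T])$, $\tau\in C^0([0,T];H^m)$, and $\frac12\leq\tau\leq2$;
\item[{\rm(iii)}] each of them is a limit, in the norms of \eqref{Class}, of $C^\infty$ solutions on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
{\rm(1)} In particular, the problem is ill-posed for $m=2$.
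By {\rm(iii)}, the flow of smooth solutions has no continuous extension to $H^m\times H^{m-1}$ for any $m<\frac52$.
Hence well-posedness cannot be restored by restricting the class of solutions.

\smallskip
{\rm(2)} The two solutions are mirror images of each other.
We make no claim about uniqueness among planar solutions, nor about existence for general data, when $m<\frac52$.
\end{remark}

Let us describe the mechanism behind Theorem \ref{Th:NU}.
On a straight part of the string we place pairs of planar wave packets with frequencies $N_j\to\infty$.
The $j$-th pair collides at a time of order $10^{-j}$.
The tension oscillates during the collision, and this amplifies an out-of-plane tilt of the pair by a large factor.
The outgoing packets then cross the $(j-1)$-th pair and tilt it slightly, just before its own collision.
Thus an arbitrarily small tilt at a high frequency produces a deviation of fixed size.
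The two packets of a pair have slightly different frequencies, which confines the oscillation of the tension to the collision region.

For strings with a free end, local solutions were constructed by Preston \cite{P1} and by Iguchi and Takayama \cite{IT2}.
Preston \cite{P2} studied the curvature of the space of inextensible curves and its Jacobi fields, with a discussion of closed curves.
The energy in our Lemma \ref{lem:lin} is suggested by this geometric point of view.
Our bound for $\dot\tau$ uses the duality between $H^{1/2}$ and $H^{-1/2}$, as in the $H^{3/2}\times H^{1/2}$ theory of the Kirchhoff equation; see Arosio and Panizzi \cite{AP}, and Martinez \cite{Ma} for a priori estimates below that level.
We obtain continuous dependence from slowly growing frequency weights, as in Koch and Tzvetkov \cite{KT}.

Parametric resonance underlies the examples of non-uniqueness for linear hyperbolic equations due to Colombini, Jannelli, and Spagnolo \cite{CJS}, and the unstable modes of Kirchhoff equations found by Ghisi and Gobbino \cite{GG}.
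Coiculescu and Palasek \cite{CP} obtained non-uniqueness for the Navier--Stokes equations from a lacunary cascade towards low frequencies.
Sequences of smooth solutions whose data differ only at the highest frequency also appear in \cite{SMCF}.
Our expansions follow the geometric optics of Lax \cite{Lax}, and we use very accurate approximate solutions to overcome large stability constants, as in Gu\`es \cite{Gu} and Grenier \cite{Gr}.

\medskip
The paper is organized as follows.
Section \ref{sec:tension} contains estimates for the tension, and Section \ref{sec:WP} the proof of Theorem \ref{Th:WP}.
In Section \ref{sec:stab} we show that the growth of perturbations is governed by $\dot\tau$.
In Section \ref{sec:app} we construct approximate solutions, and in Section \ref{sec:NU} we prove Theorem \ref{Th:NU}.

\medskip
\noindent{\bf Notation}.
Function spaces are taken over $\T$, and $(\cdot,\cdot)$ is the $L^2$ pairing.
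We put $D=-\ii\partial_s$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$.
The symbol $\partial^l$ stands for any derivative of order $l$ in $(s,t)$, and c.c.\ for the complex conjugate.
We write $f\lesssim g$ for $f\leq Cg$, and $f\simeq g$ for $f\lesssim g\lesssim f$.

\section{Estimates for the tension $\tau$}\label{sec:tension}
We quote the following facts from \cite[Corollary 3.3 and Lemmas 3.4, 4.1, and 4.3]{IT}.
The last one uses only the conservation of momentum and kinetic energy, whose proofs apply in the class $H^2$.

\begin{lemma}\label{lem:IT}
A solution of class $H^2$ satisfies $\|\uu'\|_{L^2}\geq\sqrt{2\pi}$, and $\|L^{-1}f\|_{H^1}\leq C\|f\|_{H^{-1}}$ with an absolute constant $C$.
Moreover,
\[
\tau\geq\frac{\|\dot{\uu}\|_{L^2}^2}{\|\uu'\|_{L^2}^2\exp(\frac\pi2\|\uu'\|_{L^2}^2)},\qquad
\|\dot{\uu}(t)\|_{L^2}\geq\|P_1\x_1^{\rm in}\|_{L^2},
\]
where $P_1$ removes the mean value.
\end{lemma}

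We repeatedly use the product law
\begin{equation}\label{Prod}
\|fg\|_{H^c}\lesssim\|f\|_{H^a}\|g\|_{H^b}\quad\mbox{if}\quad a+b\geq0,\quad c\leq\min\{a,b\},\quad c<a+b-\tfrac12.
\end{equation}
Since Sobolev norms depend only on the moduli of the Fourier coefficients, it also holds for bilinear Fourier multipliers with bounded symbols.

A \emph{weight} is a function $J(\xi)=\varrho(\langle\xi\rangle)$, where $\varrho$ is locally Lipschitz, $\varrho(1)=1$, and $\frac12\leq r\varrho'(r)/\varrho(r)\leq C_J$ for some constant $C_J$.
We also write $J$ for $J(D)$, and put
\[
Y_J=\|J(\dot{\uu},\uu')\|_{L^2},\qquad Y_\sigma=\|(\dot{\uu},\uu')\|_{H^\sigma}.
\]
Every weight satisfies $J(\xi+\eta)\lesssim J(\xi)+J(\eta)$ and
\begin{equation}\label{Sym}
|\xi+\eta|\,|J(\xi+\eta)-J(\eta)|\lesssim|\xi|(J(\xi)+J(\eta)).
\end{equation}
Indeed, \eqref{Sym} follows from the mean value theorem if $|\xi|\leq|\eta|/2$, and is obvious otherwise.

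\begin{lemma}\label{lem:tau1}
If $Y_{3/8}\leq B$, then $\|\tau\|_{H^{17/8}}\leq C(B)$.
For smooth solutions we also have $\|J\tau\|_{H^{7/4}}\leq C(B,J)Y_J$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:IT} bounds $\tau$ in $H^1$.
The first estimate now follows from \eqref{Prod} and $\tau''=(\tau\uu')\cdot\uu'-|\dot{\uu}|^2$.
In the same way,
\[
\|J\tau''\|_{H^{-1/4}}\lesssim Y_J+\|J(\tau\uu')\|_{L^2}\lesssim Y_J+\|J\tau\|_{H^{1/4}}.
\]
For any $\epsilon>0$ the last term is at most $\epsilon\|J\tau\|_{H^{7/4}}+C_\epsilon\|\tau\|_{L^2}$.
Since $Y_J\geq1$, the second estimate follows.
\end{proof}

\begin{lemma}\label{lem:tau2}
Let $\tau_1,\tau_2$ be the tensions of two states $(\uu_i,\dot{\uu}_i)$ with $Y_{1/2}\leq B$. Then
\[
\|\tau_1-\tau_2\|_{H^1}\leq C(B)\bigl(\|\uu_1-\uu_2\|_{H^{1/2}}+\|\dot{\uu}_1-\dot{\uu}_2\|_{H^{-1/2}}\bigr).
\]
For a solution of class $H^{5/2}$ with $Y_{1/2}\leq B$, the tension is Lipschitz in time and $\|\dot\tau\|_{H^1}\leq C(B)$.
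\end{lemma}

\begin{proof}
With $L$ corresponding to $\uu_1$, we have
\[
L(\tau_1-\tau_2)=(\dot{\uu}_1+\dot{\uu}_2)\cdot(\dot{\uu}_1-\dot{\uu}_2)-\tau_2(\uu_1+\uu_2)'\cdot(\uu_1-\uu_2)'.
\]
We use $H^{1/2}\cdot H^{-1/2}\subset H^{-1}$ and Lemma \ref{lem:IT}.
For the last assertion we compare the states at two times, noting that $\|\ddot{\uu}\|_{H^{-1/2}}\leq\|\tau\uu\|_{H^{3/2}}\leq C(B)$.
\end{proof}

\section{Well-posedness of the problem}\label{sec:WP}
At $m=\frac52$ the product law just fails to give $\tau\in H^{5/2}$.
In both estimates below, the constraint makes up for this loss.

\begin{lemma}\label{lem:EE}
Let a smooth solution satisfy $Y_{3/8}\leq B$ and $\tau\geq B^{-1}$.
Then $E_J=\|J\dot{\uu}\|_{L^2}^2+\|\sqrt\tau J\uu'\|_{L^2}^2$ satisfies
\[
\dot E_J\leq\bigl(\|\dot\tau/\tau\|_{L^\infty}+C(B,J)\bigr)E_J.
\]
\end{lemma}

\begin{proof}
From $\ddot{\uu}=(\tau\uu')'+\tau'\uu'+\tau''\uu$ we get
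\[
\tfrac12\dot E_J=\tfrac12(\dot\tau J\uu',J\uu')+\bigl(J\dot{\uu},([J,\tau]\uu')'+J(\tau'\uu')\bigr)+(\tau''\uu,J^2\dot{\uu}).
\]
By \eqref{Prod}, \eqref{Sym}, and Lemma \ref{lem:tau1}, the second term is bounded by
$CY_J(\|\tau'\|_{H^1}Y_J+\|J\tau'\|_{H^{3/4}}\|\uu'\|_{L^2})\lesssim Y_J^2$.
From the third term we subtract $(J^2\tau'',\uu\cdot\dot{\uu})=0$.
This gives a trilinear form in $\tau'',\uu,\dot{\uu}$, with frequencies $\xi_1+\xi_2+\xi_3=0$, whose symbol satisfies
\[
|J(\xi_3)^2-J(\xi_1)^2|\lesssim|\xi_2|\frac{J(\xi_{\max})^2}{\langle\xi_{\max}\rangle}
\lesssim|\xi_2|\,\frac{J(\xi_{\max})}{\langle\xi_{\max}\rangle^{1/4}}\,\frac{J(\xi_{\rm med})}{\langle\xi_{\rm med}\rangle^{1/4}}\,\frac1{\langle\xi_{\min}\rangle^{1/2}}.
\]
Here the frequencies are ordered by modulus, and we used that $\varrho(r)^2/r$ is non-decreasing.
Each $f\in\{\tau'',\uu',\dot{\uu}\}$ satisfies $\|Jf\|_{H^{-1/4}}\lesssim Y_J$ and $\sum_\xi\langle\xi\rangle^{-1/2}|\hat f(\xi)|\lesssim\|f\|_{H^{1/8}}\lesssim1$.
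By Young's inequality, the third term is also bounded by $CY_J^2$.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $(\x_i,\tau_i)$, $i=1,2$, be solutions of class $H^{5/2}$ on $[0,T]$ with $Y_{1/2}\leq B$ and $\tau_i\geq B^{-1}$.
Then $\y=\x_1-\x_2$ satisfies $\|(\dot{\y},\y')(t)\|_{H^{1/2}}\leq C(B,T)\|(\dot{\y},\y')(0)\|_{H^{1/2}}$.
\end{lemma}

\begin{proof}
Let $\bar{\uu},\bar\tau$ be the averages of the two tangents and tensions, and put $\nu=\tau_1-\tau_2$.
Then $\ddot{\y}=(\bar\tau\y'+\nu\bar{\uu})'$ and $\bar{\uu}\cdot\y'=0$.
With $J=\langle D\rangle^{1/2}$ and $E=\|J\dot{\y}\|_{L^2}^2+\|\sqrt{\bar\tau}J\y'\|_{L^2}^2$, we have for almost all $t$
\[
\tfrac12\dot E=\tfrac12(\dot{\bar\tau}J\y',J\y')+\bigl(J\dot{\y},([J,\bar\tau]\y')'+J(\nu\bar{\uu}')\bigr)+(\nu',\bar{\uu}\cdot\langle D\rangle\dot{\y}).
\]
Lemmas \ref{lem:tau1} and \ref{lem:tau2} give $\|\bar\tau\|_{H^2}+\|\dot{\bar\tau}\|_{H^1}\lesssim1$ and $\|\nu\|_{H^1}\lesssim E^{1/2}$.
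By \eqref{Prod} and \eqref{Sym}, the first two terms are bounded by $CE$.
Put $\mathcal H=-\ii\,{\rm sgn}(D)$. Then $\langle D\rangle-\mathcal H\partial_s$ is bounded on $L^2$, and
\[
\bar{\uu}\cdot\mathcal H\dot{\y}'=-\mathcal H(\dot{\bar{\uu}}\cdot\y')-[\mathcal H,\bar{\uu}]\cdot\dot{\y}'.
\]
The symbol of the commutator vanishes unless the frequency of $\dot{\y}$ is at most that of $\bar{\uu}$ in modulus.
Thus $H^{1/2}\cdot H^{1/2}\subset L^2$ bounds both terms in $L^2$ by $CE^{1/2}$.
We obtain $\dot E\lesssim E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:WP}]
Uniqueness follows from Lemmas \ref{lem:IT} and \ref{lem:diff}.

\medskip
{\bf Uniform bounds for smooth solutions}.
Take smooth data satisfying \eqref{CC}, and \eqref{Data} with $2M_*$ in place of $M_*$.
By interpolation $\|P_1\x_1^{\rm in}\|_{L^2}$ is bounded below, so that $\tau(\cdot,0)\simeq1$ with constants depending on $M_*$.
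Consider the smooth solution given by \cite[Theorem 1.1]{IT}.
As long as $Y_{1/2}\leq B$, Lemma \ref{lem:tau2} gives $|\tau(t)-\tau(0)|\leq C(B)t$.
Hence, for $t\leq T(B,M_*)$, we have $\tau(t)\geq\tau(0)/2$, and Lemma \ref{lem:EE} gives $Y_{1/2}\leq C(M_*)$.
We choose $B=2C(M_*)$, which closes the bound and fixes $T$.
Lemma \ref{lem:EE} then yields
\begin{equation}\label{Tame}
Y_J(t)\leq C(M_*,J)Y_J(0)\qquad(t\leq T)
\end{equation}
for every weight $J$.
By this bound, Lemma \ref{lem:IT}, and \cite[Theorem 1.1]{IT}, the solution exists on $[0,T]$.

\medskip
{\bf Approximation of the data}.
Let $(\uu,\dot{\uu})\in H^{m-1}\times H^{m-2}$ be the derivatives of the data, let $\psi_\epsilon$ be a mollifier, and put
\[
\uu^\epsilon=\frac{\psi_\epsilon*\uu+\bm c_\epsilon}{|\psi_\epsilon*\uu+\bm c_\epsilon|},\qquad
\dot{\uu}^\epsilon=({\rm Id}-\uu^\epsilon\otimes\uu^\epsilon)(\psi_\epsilon*\dot{\uu}+\tilde{\bm c}_\epsilon).
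\]
The matrix $\int_\T({\rm Id}-\uu\otimes\uu)\dd s$ is invertible, because a continuous unit vector field of mean zero cannot stay on one line.
By the implicit function theorem, there are constant vectors $\bm c_\epsilon,\tilde{\bm c}_\epsilon\to\bm0$ for which both fields have mean zero.
Integrating them, we obtain smooth data which satisfy \eqref{CC} and converge to the given data in $H^m\times H^{m-1}$.

\medskip
{\bf Convergence}.
Take any sequence of smooth data satisfying \eqref{CC} and converging in this way.
Its high frequency tails are uniformly small.
Hence there is a weight with $J(\xi)/\langle\xi\rangle^{m-2}\to\infty$ for which $Y_J(0)$ is bounded along the sequence.
By Lemma \ref{lem:diff}, the solutions form a Cauchy sequence in $C^0([0,T];H^{3/2})\cap C^1([0,T];H^{1/2})$.
By \eqref{Tame} and Lemma \ref{lem:tau2}, they converge in the norms of \eqref{Class}, and the limit is the desired solution.
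As the sequence was arbitrary, a diagonal argument gives the continuous dependence.
\end{proof}

\section{Stability of smooth solutions}\label{sec:stab}
It suffices to prove Theorem \ref{Th:NU} for $\frac{19}8\leq m<\frac52$, and we fix such an $m$.
We also fix a smooth function $\Theta$ with $\Theta(s+\pi)=\Theta(s)+\pi$ and $\Theta=0$ on $[-1,1]$.
Then
\[
\uu_*=(\cos\Theta(s+t),\sin\Theta(s+t),0)
\]
is the tangent of a solution with tension $1$.
Put $\opnorm{f}=\sup_t\|(f,\dot f,f')(t)\|_{L^\infty\cap H^{m-2}}$.
A smooth solution on a time interval of length at most $1$ is called \emph{admissible} if $\opnorm{\uu-\uu_*}\leq\delta_*$, where $\delta_*$ is a small absolute constant.
Since $L(\tau-1)=|\dot{\uu}|^2-|\uu'|^2$, it satisfies $\frac12\leq\tau\leq2$ and $\|\tau\|_{W^{2,\infty}}+Y_{3/8}\leq C$.

Given a \emph{scale} $\Lambda\geq2$, we write
\[
f\prec\rho\quad\mbox{if}\quad|\partial^lf|\leq C_l\,\rho\Lambda^l\ \mbox{ for all }l\geq0,\qquad\quad
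f=\OO(\rho)\quad\mbox{if}\quad f\prec\Lambda^C\rho.
\]
From now on, \emph{a constant $C$ in an exponent is absolute}.
The constants $C_l$ may depend on the fixed parameters, but never on the large frequencies or on the indices $j,j_0$ introduced in Section \ref{sec:app}.

\begin{lemma}\label{lem:high}
Let an admissible solution satisfy $\int\|\dot\tau\|_{L^\infty}\dd t\leq A\log N$ and $Y_n(0)\leq C_nN^n$ for all integers $n\geq1$.
Then $|\partial^l(\uu,\tau)|\leq C_l(A)N^{4l}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:EE} gives $Y_n\leq C_nN^{A+n}$.
Interpolating this for large $n$ with the $L^\infty$ bound, and using \eqref{Equ} for $\tau$, we get $|\partial_s^n(\dot{\uu},\uu',\tau)|\leq C_n(A)N^{2n}$.
Differentiating \eqref{Equ} in time, we obtain $|\partial_t^i\partial_s^n(\dot{\uu},\uu',\tau)|\lesssim N^{4i+2n}$ by induction on $i$.
\end{proof}

We next consider the linearized equations
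\begin{equation}\label{Lin}
\ddot{\vv}-(\tau\vv+\nu\uu)''=\F,\qquad\uu\cdot\vv=0.
\end{equation}
It is essential that the $H^{5/2}$ norm of the solution does not enter the growth rate.

\begin{lemma}\label{lem:lin}
Let $(\uu,\tau)$ be admissible on $[t_0,t_1]$, and assume that
\begin{equation}\label{Bg}
|\partial^l(\uu,\tau)|\leq C_l\Lambda_0^l,\qquad\exp\int_{t_0}^{t_1}\|\dot\tau\|_{L^\infty}\dd t\leq\Lambda_0.
\end{equation}
If $\F$ is smooth and vanishes near $t_0$, then \eqref{Lin} has a unique smooth solution vanishing near $t_0$, and
$\sup|(\vv,\nu)|\lesssim\Lambda_0^C\sup|\F|$.
At any scale $\Lambda\geq\Lambda_0^C$, the bound $\F\prec\rho$ implies $(\vv,\nu)=\OO(\rho)$.
\end{lemma}

\begin{proof}
The constraint in \eqref{Lin} implies
\begin{equation}\label{Linnu}
L\nu=2\dot{\uu}\cdot\dot{\vv}-2\tau\uu'\cdot\vv'+\uu\cdot\F.
\end{equation}
If we define $\nu$ by \eqref{Linnu}, the first equation in \eqref{Lin} becomes a wave equation with nonlocal terms of first order, which is uniquely solvable.
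Then $\phi=\uu\cdot\vv$ satisfies $\ddot\phi=\tau\phi''+2\tau'\phi'+2\tau''\phi$, and so vanishes.

Put $\bm f=\int_{t_0}^t\F\dd t$ and $\y=\int_{t_0}^t(\tau\vv+\nu\uu)'\dd t$, so that $\dot{\vv}=\y'+\bm f$.
Put also
\[
h=-\uu\cdot\y'=\dot{\uu}\cdot\vv+\uu\cdot\bm f,\qquad\mu=L^{-1}h,\qquad E=\tfrac12\|(\y,\sqrt\tau\vv)\|_{L^2}^2,
\]
and $F_*=\sup_t\|\F\|_{L^2}$.
We can rewrite \eqref{Linnu} as
\[
L\nu=2\dot h+R,\qquad R=-2(\tau\uu'\cdot\vv)'-2\tau'\uu'\cdot\vv-2\dot{\uu}\cdot\bm f-\uu\cdot\F.
\]
We have $\dot E=\frac12(\dot\tau\vv,\vv)+(\tau\vv,\bm f)+(\nu,h)$ and $\frac{\dd}{\dd t}(h,\mu)=2(\dot h,\mu)-(\partial_t|\uu'|^2,\mu^2)$. Therefore,
\begin{equation}\label{Jac}
\frac{\dd}{\dd t}\{E-(h,\mu)\}=\tfrac12(\dot\tau\vv,\vv)+(\tau\vv,\bm f)+(R,\mu)+(\partial_t|\uu'|^2,\mu^2).
\end{equation}
Here $\|R\|_{H^{-1}}+\|\mu\|_{H^2}\lesssim E^{1/2}+F_*$.
Differentiating $L\tau=|\dot{\uu}|^2$, we find
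\[
2\tau\partial_t|\uu'|^2=2\tau(\dot{\uu}\cdot\uu')'+4\tau'\dot{\uu}\cdot\uu'-L\dot\tau.
\]
We pair this with $\mu^2/(2\tau)$ and integrate by parts in the first and last terms.
It follows that the right-hand side of \eqref{Jac} is at most $C(1+\|\dot\tau\|_{L^\infty})(E+F_*^2)$, with $C$ absolute.
Splitting $\dot{\uu}=\dot{\uu}_*+(\dot{\uu}-\dot{\uu}_*)$, we also get
\[
0\leq(h,\mu)\lesssim\|h\|_{H^{-1}}^2\lesssim\delta_*^2E+\|\vv\|_{H^{-1}}^2+F_*^2.
\]
Thus $E-(h,\mu)+C(\|\vv\|_{H^{-1}}^2+F_*^2)\simeq E+F_*^2$ for a suitable $C$.
Since $\frac{\dd}{\dd t}\|\vv\|_{H^{-1}}^2\lesssim E+F_*^2$, Gronwall's inequality gives $E^{1/2}\lesssim\Lambda_0^CF_*$.

Let $X_n=\|\vv\|_{H^n}+\|\dot{\vv}\|_{H^{n-1}}$.
We have bounded $X_0$, and \eqref{Linnu} gives $\|\nu\|_{H^1}\lesssim\Lambda_0^CX_0+\|\F\|_{L^2}$.
For $n\geq1$ put $S_n=\sum_{i<n}\Lambda_0^{C(n-i)}(X_i+\|\F\|_{H^i})$.
As $\dot{\uu}$, $\uu'$, and $\tau'$ are bounded, the Leibniz rule gives
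\[
\|\nu\|_{H^{n+1}}+\|\partial_s^{n-1}\ddot{\vv}-(\tau\partial_s^n\vv)'\|_{L^2}\leq C_n(X_n+S_n).
\]
The standard energy estimate then yields $\sup_tX_n\leq C_n\Lambda_0^C\sup_tS_n$.
The case $n=1$ gives the first assertion.
If $\F\prec\rho$, induction gives $X_n\leq C_n\rho\Lambda^{n+1}$.
The time derivatives are estimated from \eqref{Lin} and \eqref{Linnu}.
\end{proof}

\begin{lemma}\label{lem:exact}
For any $A,K_0>0$ there is $K$ such that the following holds for large $N$.
Let $(\uu_\ap,\tau_\ap)$ be smooth on $[-\frac14,t_1]$, where $0<t_1\leq\frac12$, with $|\uu_\ap|=1$.
Assume that for $t\leq0$ it is a solution with $Y_n(0)\leq C_nN^n$, and that
\begin{gather*}
\opnorm{\uu_\ap-\uu_*}\leq\tfrac12\delta_*,\qquad\int\|\dot\tau_\ap\|_{L^\infty}\dd t\leq A\log N,\\
|\partial^l(\uu_\ap,\tau_\ap)|\leq C_lN^{4l},\qquad|\ddot{\uu}_\ap-(\tau_\ap\uu_\ap)''|\leq N^{-K}.
\end{gather*}
Then this solution extends to an admissible solution $(\uu,\tau)$ on $[-\frac14,t_1]$, and
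$|\partial^l(\uu-\uu_\ap,\tau-\tau_\ap)|\leq C_lN^{4l-K_0}$.
\end{lemma}

\begin{proof}
Put $(\bm w,\nu)=(\uu_\ap-\uu,\tau_\ap-\tau)$, and let $X(t)$ be its supremum norm on $\T\times[-\frac14,t]$.
As long as its $C^2$ norm on this set is at most $N^{-1}$, Lemmas \ref{lem:high} and \ref{lem:lin} apply to $(\uu,\tau)$.
The field $\vv=\bm w+\frac12|\bm w|^2\uu$ and $\nu$ solve \eqref{Lin}, where $\F$ consists of the residual and of terms quadratic in $(\bm w,\nu)$ and its derivatives up to order two.
Interpolation with the $C^8$ bound gives $\|(\bm w,\nu)\|_{C^2}\lesssim N^8X^{3/4}$.
Hence
\[
X\leq N^{A_1}(N^{-K}+X^{3/2})
\]
with $A_1$ depending only on $A$.
Since $X(0)=0$, continuity gives $X\leq2N^{A_1-K}$ for large $K$.
Interpolating again, we obtain the stated bounds and improve the assumed $C^2$ bound.
Theorem \ref{Th:WP} continues the solution up to $t_1$.
\end{proof}

\section{Construction of approximate solutions}\label{sec:app}
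\subsection{Wave packets}
We write $\uu=(\sqrt{1-z^2}\cos\theta,\sqrt{1-z^2}\sin\theta,z)$ and $Q(f,g)=\dot f\dot g-\tau f'g'$.
For $|z|<1$, the equation $\ddot{\uu}=(\tau\uu)''$ is equivalent to
\begin{equation}\label{Sys}
\begin{cases}
(1-z^2)(\ddot\theta-\tau\theta''-2\tau'\theta')=2zQ(z,\theta),\\
\ddot z=(\tau z)'',\\
-(1-z^2)\tau''=(1-z^2)^2Q(\theta,\theta)+Q(z,z).
\end{cases}
\end{equation}
Indeed, if $\F=\ddot{\uu}-(\tau\uu)''$, the three residuals are $(\uu\times\F)_3$, $F_3$, and $(1-z^2)\uu\cdot\F$.
In particular, Lemma \ref{lem:lin} solves the linearization of \eqref{Sys}.

The functions $\theta-s$, $z$, and $\tau$ will be $\pi$-periodic in $s$, and we describe them for $|s|\leq\frac\pi2$.
The string is then closed as soon as $z$ has mean zero.
We put
\[
\alpha=t+s,\qquad\beta=t-s,\qquad\Box=\partial_t^2-\partial_s^2=4\partial_\alpha\partial_\beta.
\]

Let $\gamma=\frac1{10}(\frac52-m)$, and fix an integer $P$ such that $P\gamma$ exceeds a sufficiently large absolute constant.
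Fix $0\leq\chi\in C_0^\infty(2,3)$ with $\int\chi^2=1$, and define
\begin{gather*}
N_j=\exp(P^j),\qquad\tilde N_j=N_j+N_j^\gamma,\qquad\ve_j=N_j^{-3/2+\gamma},\qquad g_j=3P^{j+1},\\
\ell_j=10^{-j},\qquad I_j=[2\ell_j,3\ell_j],\qquad\chi_j(y)=(g_j/\ell_j)^{1/2}\chi(y/\ell_j),\\
f_j^+=2\ve_j\chi_j(\alpha)\cos(N_j\alpha),\qquad f_j^-=2\ve_j\chi_j(\beta)\cos(\tilde N_j\beta).
\end{gather*}
We use the packets with $j\geq j_0$, where the large integer $j_0$ is chosen last, and put $f_j^\pm=0$ for $j<j_0$.
Note that $g_j+\ell_j^{-1}\lesssim\log N_j$.

The amplification in a collision will be measured by
\[
\Gamma(g)=\sum_{n=0}^\infty\left|\int_0^g\e^{\ii p}\frac{p^n}{n!}\dd p\right|^2.
\]
For large integers $g$ we have
\begin{equation}\label{Gamma}
g^{-1}\e^{2g}\lesssim\Gamma(g)\leq\e^{2g}.
\end{equation}
The upper bound is clear.
For the lower bound we keep the term $n=g$, and use Stirling's formula and $\int_0^g\e^{-\ii y}(1-y/g)^g\dd y\to(1+\ii)^{-1}$.
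Define $d_j>0$ and $\zeta_j=d_j\e^{2g_j}$ for $j\geq j_0$ by
\begin{equation}\label{dj}
\zeta_{j_0}=N_{j_0}^{-2},\qquad d_{j-1}=4\ve_j^2N_j^{-1}N_{j-1}^2\Gamma(g_j)\,d_j\quad(j>j_0).
\end{equation}
Since $\e^{2g_{j-1}}=N_j^6$, we have $\zeta_j=\frac{\e^{2g_j}}{4\Gamma(g_j)}N_j^{-2-2\gamma}N_{j-1}^{-2}\zeta_{j-1}$.
By \eqref{Gamma} and induction,
\begin{equation}\label{zeta}
N_j^{-3}\leq\zeta_j\leq N_j^{-2}.
\end{equation}

Now put
\begin{equation}\label{Free}
\theta_j^\fr=\Theta(\alpha)+\sum_{i\leq j}(f_i^++f_i^-),\qquad z_j^\fr=d_jN_j^{-2}(f_j^--f_j^+)'',\qquad\tau=1,
\end{equation}
with $z_j^\fr=0$ for $j<j_0$. Only the highest pair is tilted.
For $-\frac14\leq t<2\ell_j$ these functions depend locally on $\alpha$ alone or on $\beta$ alone, so they solve \eqref{Sys}.
This solution describes a closed string, and it is admissible because $\ve_jN_j^{m-1}=N_j^{-9\gamma}$.
The same is true with $z_j^\fr$ replaced by $0$.
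Let $(\uu_j,\tau_j)$ be the smooth continuation of \eqref{Free}, and let $z_j$ be the third component of $\uu_j$.
Thus $(\uu_{j_0-1},\tau_{j_0-1})=(\uu_*,1)$.

\begin{proposition}\label{Prop:cascade}
Let $j_0$ be large and $T=4\ell_{j_0}$.
For every $j\geq j_0$, the solution $(\uu_j,\tau_j)$ exists and is admissible on $[-\frac14,T]$, and
\begin{gather}
\opnorm{\uu_j-\uu_{j-1}}\leq N_j^{-\gamma/4},\label{C1}\\
\|(\dot\tau_j-\dot\tau_{j-1})(t)\|_{L^\infty}\leq Cg_j\ell_j^{-1}{\bf1}_{I_j}(t)+N_j^{-\gamma/4},\label{C2}\\
\|z_j(4\ell_j)\|_{L^\infty}\geq N_j^{-5},\label{C3}
\end{gather}
where $C$ is an absolute constant.
\end{proposition}

We prove this by induction in Section \ref{sec:NU}.
In the rest of this section we assume it for the indices smaller than $j$, and construct an approximation of $(\uu_j,\tau_j)$.
We drop the index $j$ from $N_j,\tilde N_j,\ve_j,g_j,d_j,\zeta_j$, and put
\[
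M=N_{j-1},\qquad\tilde M=\tilde N_{j-1},\qquad\ell=\ell_{j-1},\qquad\kappa=M\ve_{j-1}=M^{-1/2+\gamma}.
\]
Until stated otherwise the scale is $\Lambda=N_{j-2}^{C_1}$, where $C_1$ is a large absolute constant.
Fixed powers of $\log N$ are smaller than $\Lambda$.
A residual is called \emph{negligible} if it is $\prec N^{-K}$, where $K$ may be prescribed arbitrarily before $j_0$ is chosen.

\subsection{The amplitude equations}
To leading order, a collision is described by
\begin{equation}\label{Amp}
r_\beta=-\ii|\sigma|^2r,\qquad\sigma_\alpha=-\ii|r|^2\sigma,\qquad A_\beta=-\ii r\sigma\bar B,\qquad B_\alpha=-\ii r\sigma\bar A.
\end{equation}
Here $r,\sigma$ are the amplitudes of $\theta$, and $A,B$ those of $z$.
Put
\[
p=\int_0^\alpha\chi_j^2,\qquad q=\int_0^\beta\chi_j^2,\qquad\omega=d\,\e^{p+q}\leq\zeta,\qquad
\Delta=2d\,\e^{\ii(q-p)}\sum_{n=0}^\infty\frac{(pq)^n}{(n!)^2},
\]
and define functions $a,b$ of $(p,q)\in[0,g]^2$ by $a=d+\ii\int_0^q\Delta\,\dd q$ and $\bar b=-d+\ii\int_0^p\Delta\,\dd p$.
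Then $a-\bar b=\Delta$, because both sides agree on the axes and have the mixed derivative $\ii(\Delta_p-\Delta_q)$.
It follows that
\begin{equation}\label{AmpSol}
r=\chi_j(\alpha)\e^{-\ii q},\qquad\sigma=\chi_j(\beta)\e^{-\ii p},\qquad A=ra,\qquad B=\sigma b
\end{equation}
solves \eqref{Amp}.
We have $r,\sigma=\OO(1)$ and $a,b=\OO(\omega)$.
Termwise integration gives
\begin{equation}\label{Spin}
\int_0^g{\rm Im}\,a(p,g)\,\dd p=2d\,\Gamma(g)=-\int_0^g{\rm Im}\,b(g,q)\,\dd q.
\end{equation}

\begin{lemma}\label{lem:amp}
Consider the linearization of \eqref{Amp} at \eqref{AmpSol} for $0\leq t\leq1$.
Let the sources be $\prec\rho$ in the first two equations and $\prec\rho\omega$ in the last two.
Assume that they vanish for $t\leq t_*$, where $t_*>0$, and that they are supported in $\{\alpha\in I_j\}$ for $r,A$ and in $\{\beta\in I_j\}$ for $\sigma,B$.
Then there is a solution with the same support properties such that $\delta r,\delta\sigma=\OO(\rho)$ and $\delta A,\delta B=\OO(\rho\omega)$.
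\end{lemma}

\begin{proof}
Up to the sources, $\tilde r=\e^{\ii q}\delta r$ and $\tilde\sigma=\e^{\ii p}\delta\sigma$ satisfy
\[
\tilde r_\beta=-2\ii\chi_j(\alpha)\chi_j(\beta)\,{\rm Re}\,\tilde\sigma,\qquad
\tilde\sigma_\alpha=-2\ii\chi_j(\alpha)\chi_j(\beta)\,{\rm Re}\,\tilde r.
\]
We find first the real parts and then the imaginary parts by direct integration.

It remains to solve the last two equations of \eqref{Amp} with sources $\OO(\rho\omega)$.
Since $\omega$ is non-decreasing in $\alpha$ and $\beta$, integration preserves such bounds.
After subtracting the primitives of the sources, the new sources are bounded by $C\Lambda^C\rho\chi_j(\alpha)\chi_j(\beta)\omega$.
For a suitable $\rho_1\lesssim\Lambda^C\rho$, the functions $\rho_1t\chi_j(\alpha)\omega$ and $\rho_1t\chi_j(\beta)\omega$ are majorants for this Volterra system, because $\omega_\alpha=\chi_j(\alpha)^2\omega$ and $\omega_\beta=\chi_j(\beta)^2\omega$.
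The derivatives are estimated by differentiating the system and using induction. Each step loses only a fixed power of $\log N$.
\end{proof}

\subsection{The iteration scheme}\label{sec:iter}
We use the following argument three times.
Let $\mathcal F(U)=0$ be a system, and let $\mathcal L$ be a linear operator with a right inverse such that $f\prec\rho$ implies $\mathcal L^{-1}f=\OO(\rho)$.
We require that $\mathcal L^{-1}f$ vanish on any initial time interval on which $f$ vanishes.
Suppose that $\mathcal F(U_0)=\OO(\delta_0)$ with $\delta_0\leq\delta$, and that
\begin{equation}\label{Contr}
\mathcal F(U+V)-\mathcal F(U)-\mathcal LV=\OO(\delta\rho)\quad\mbox{if}\quad U-U_0=\OO(\delta),\quad V\prec\rho\leq\Lambda^C\delta.
\end{equation}
In our applications $(\Lambda,\delta)$ is either $(N_{j-2}^{C_1},M^{-\gamma})$ or $(M^{C_1},N^{-\gamma/2})$.
By the choice of $P$, the loss $\Lambda^C$ in one step of the iteration $U\mapsto U-\mathcal L^{-1}\mathcal F(U)$ is at most $\delta^{-1/2}$.
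Hence each step reduces the residual by the factor $\delta^{1/2}$.
After a number of steps depending only on $K,P,\gamma$, we obtain $U=U_0+\OO(\delta_0)$ with negligible residual.

The residual $\mathcal F(U_0)$ will always be zero or negligible on an initial time interval.
In the latter case we first subtract $\psi(t)\mathcal F(U_0)$ from $\mathcal F$, where the cutoff $\psi$ is supported in that interval and equals $1$ on its first half.
Thus $U=U_0$ on an initial interval in both cases.

\subsection{Collision and transfer}\label{sec:A}
For $0\leq t\leq2\ell$, the $j$-th pair collides and then crosses the $(j-1)$-th pair.
We put $\nu=\tau-1$ and look for a finite real sum
\[
(\theta,z,\nu)=\sum_{n\in\mathbb Z^4}(\theta_n,z_n,\nu_n)(s,t)\,\e^{\ii(\xi\alpha+\eta\beta)},\qquad
\xi=n_1N+n_3M,\quad\eta=n_2\tilde N+n_4\tilde M.
\]
In this subsection the subscript $0$ refers to $n=0$. We impose the following structure.
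\begin{enumerate}
\item[(a)] A coefficient with $n_1\neq0$, $n_2\neq0$, $n_3\neq0$, or $n_4\neq0$ is supported in $\{\alpha\in I_j\}$, $\{\beta\in I_j\}$, $\{\alpha\in I_{j-1}\}$, or $\{\beta\in I_{j-1}\}$, respectively.
\item[(b)] For $n\neq0$, we have $\theta_n=z_n=0$ if $\sum n_i$ is even, and $\nu_n=0$ if it is odd.
\item[(c)] $z_0=0$, and $\theta_0=0$ in the triangle $|s|+t\leq20\ell$.
\end{enumerate}
By (a), only indices with $n_1n_3=n_2n_4=n_3n_4=0$ occur, and the coefficients with $n\neq0$ are supported in the triangle.
We substitute the sum into \eqref{Sys} and collect the coefficient of each exponential.
The residuals again have the structure (a)--(c).
The indices $n$ stay in a bounded set depending only on $K,P,\gamma$.

\medskip
{\bf Normalization}.
An index is of type $\tC$ if $n_1n_2\neq0$, of type $\tH$ if exactly one of $n_1,n_2$ is non-zero, and of type $\tL$ if $n_1=n_2=0$.
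The unknown $U$ consists of the coefficients of $\theta-\theta_{j-1}^\fr$, $z$, and $\nu$, divided by the following sizes:
\begin{equation}\label{Sizes}
\begin{array}{c|ccc}
 &\tC&\tH&\tL\\ \hline
\theta-\theta_{j-1}^\fr&N^{-1/2}\ve&\ve&\ve\\
z&N^{-1/2}\ve\omega&\ve\omega&M^2N^{-1}\ve^2\omega\\
\nu&N^{-1}&N^{-1}\ve&\ve
\end{array}
\end{equation}
We write \eqref{Sys} as
\begin{gather*}
({\rm E}1)\quad\Box\theta=\nu\theta''+2\nu'\theta'+\cdots,\qquad\qquad
({\rm E}2)\quad\Box z=(\nu z)'',\\
({\rm E}3)\quad-\nu''=4\theta_\alpha\theta_\beta-\nu(\theta')^2+\cdots,
\end{gather*}
where the dots are at least quadratic in $z$.
To define $\mathcal F$, we divide the $n$-th coefficient of (E1) and (E2) by $\langle\xi\rangle\langle\eta\rangle$ times the size of $\theta_n$ and $z_n$, respectively.
We divide that of (E3) by $\langle\xi-\eta\rangle^2$ times the size of $\nu_n$.
Note that $|\xi-\eta|\simeq N^\gamma$ for type $\tC$ with $n_1=n_2$, and $|\xi-\eta|\simeq N$ for all other indices of types $\tC$ and $\tH$.

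For $n\neq0$, the principal part of $-\partial_s^2$ is $(\xi-\eta)^2$.
That of $\Box$ is $-4\xi\eta$ if $\xi\eta\neq0$, $4\ii\xi\partial_\beta$ if $\eta=0$, and $4\ii\eta\partial_\alpha$ if $\xi=0$.
The remaining linear terms contribute $\OO(M^{-1})$ to $\mathcal F$.
They contribute only $\OO(N^{-\gamma})$ if $n_3=n_4=0$, and also in (E3) for type $\tH$.

\medskip
{\bf Estimates of the nonlinear terms}.
Let $U=\OO(1)$.
The dots are $\OO(N^2\ve^2\zeta^2)$, and contribute $\OO(N^{-2})$ to $\mathcal F$ by \eqref{zeta}.
The terms containing only $\theta_0,\nu_0$ form the planar system \eqref{Sys}.
After normalization, it differs by $\OO(\ve)$ from its linearization at $(\theta_{j-2}^\fr,0,1)$.
By (b), no other term enters (E1) or (E2) for $n=0$.

All the remaining terms are listed in the following table. A product in the table indicates the types of the factors, with the derivatives omitted.
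\[
\begin{array}{c|c|c|c|c}
\mbox{equation}&\mbox{divisor}\gtrsim&\mbox{principal}&\mbox{secondary}&\mbox{size of the others}\\ \hline
({\rm E}1)_\tC&N^{3/2}\ve& & &N\ve\\
({\rm E}1)_\tH&N\ve&\nu_\tC\theta_\tH& &N^2\ve^2\\
({\rm E}1)_\tL&M\ve& &\nu_\tL\theta_\tL&N\ve^2\\ \hline
({\rm E}2)_\tC&N^{3/2}\ve\omega& & &N\ve\omega\\
({\rm E}2)_\tH&N\ve\omega&\nu_\tC z_\tH& &N^2\ve^2\omega\\
({\rm E}2)_\tL&M^3N^{-1}\ve^2\omega& &\nu_\tH z_\tH&M^4N^{-1}\ve^3\omega\\ \hline
({\rm E}3)_\tC&N^2\ve^2&\theta_\tH\theta_\tH& &N^{3/2}\ve^2\\
({\rm E}3)_\tH&N\ve& &\theta_\tH\theta_\tL&N^2\ve^2\\
({\rm E}3)_\tL&\ve& &\theta_\tL\theta_\tL,\ \nu_\tL\theta_\tL\theta_\tL&MN\ve^2
\end{array}
\]
In $({\rm E}3)_\tC$ with $n_1\neq n_2$ the divisor is $\gtrsim N$, and we count $\theta_\tH\theta_\tH$ among the others.
After division, the principal terms are $\OO(1)$, the secondary terms are $\OO(\kappa)$, and the others are $\OO(MN\ve)=\OO(N^{-1/4})$.
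These bounds follow from \eqref{Sizes} and three observations.
\begin{itemize}
\item A factor of type $\tC$ never meets a factor with $(n_3,n_4)\neq(0,0)$, by (a).
\item In the triangle, the first derivatives of $\theta_\tL$ are $\OO(\kappa)$. On the support of a packet of index $j-1$, one of $\partial_\alpha\theta_\tL,\partial_\beta\theta_\tL$ is $\OO(\ve)$, because $\partial_\beta f_{j-1}^+=\partial_\alpha f_{j-1}^-=0$.
\item On a term of type $\tH$, only one of $\partial_\alpha,\partial_\beta$ costs $N$, while the other costs $\OO(M)$. If the product of two such terms is of type $\tL$, the expensive derivative is the same for both. Moreover, in $({\rm E}2)_\tL$ the derivatives act on the product and cost only $M^2$.
\end{itemize}
Since all terms are multilinear, these bounds are also Lipschitz bounds in $U$.

\medskip
{\bf The first approximation}.
Put
\[
\mathcal A(\alpha)=\int_0^{p}{\rm Im}\,a(p_1,g)\,\dd p_1,\qquad\mathcal B(\beta)=\int_0^{q}{\rm Im}\,b(g,q_1)\,\dd q_1.
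\]
Using \eqref{AmpSol}, we define $U_0$ by
\begin{equation}\label{U0}
\begin{aligned}
\theta&=\theta_{j-1}^\fr+\ve\bigl(r\e^{\ii N\alpha}+\sigma\e^{\ii\tilde N\beta}+{\rm c.c.}\bigr),\\
\nu&=-\frac4Nr\sigma\e^{\ii(N\alpha+\tilde N\beta)}
+\frac{4\ii\ve}N\bigl(r\e^{\ii N\alpha}\partial_\beta f_{j-1}^-+\sigma\e^{\ii\tilde N\beta}\partial_\alpha f_{j-1}^+\bigr)+{\rm c.c.},\\
z&=z_j^\fr+\ve\bigl((A-d\chi_j(\alpha))\e^{\ii N\alpha}+(B+d\chi_j(\beta))\e^{\ii\tilde N\beta}+{\rm c.c.}\bigr)\\
&\quad+\frac{2\ve^2}N\bigl(\mathcal Af_{j-1}^-+\mathcal Bf_{j-1}^+\bigr)''.
\end{aligned}
\end{equation}
For $t\leq2\ell_j$ this is \eqref{Free}, and the residual vanishes.
We claim that $\mathcal F(U_0)=\OO(N^{-\gamma})$ for $t\leq2\ell$.

Let $n_*=(1,1,0,0)$.
Up to a normalized error $\OO(N^{-\gamma})$, the equation (E3) for $n_*$ reads $N^{2\gamma}\nu_{n_*}=-4N^2\ve^2r\sigma$, that is, $\nu_{n_*}=-4r\sigma/N$.
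The amplitudes of $z_\tH$ are $\ve A$ and $\ve B$ up to the same error.
The equations (E1) and (E2) for $n=(1,0,0,0)$ then read
\[
4\ii N\ve r_\beta=-N^2\nu_{n_*}\ve\bar\sigma,\qquad4\ii N\ve A_\beta=-N^2\nu_{n_*}\ve\bar B.
\]
Together with their counterparts for $n=(0,1,0,0)$, they are \eqref{Amp}.
This accounts for the principal terms.

The secondary terms in $({\rm E}1)_\tL$ and $({\rm E}3)_\tL$ vanish.
The one in $({\rm E}3)_\tH$ is cancelled by $-\nu_\tH''$ up to a normalized error $\OO(N^{-\gamma})$.
Finally, up to $\OO(N^{-1-\gamma}\ve^2\omega)$, the part of type $\tL$ of $\nu_\tH z_\tH$ is
\[
\frac{8\ve^2}N\bigl(\chi_j(\alpha)^2\,{\rm Im}\,a\;\partial_\beta f_{j-1}^-+\chi_j(\beta)^2\,{\rm Im}\,b\;\partial_\alpha f_{j-1}^+\bigr)
=\Box\,\frac{2\ve^2}N\bigl(\mathcal Af_{j-1}^-+\mathcal Bf_{j-1}^+\bigr).
\]
Here we used that $q=g$ on the support of $f_{j-1}^-$ and $p=g$ on that of $f_{j-1}^+$.
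Thus $\Box z_\tL$ cancels the secondary term in $({\rm E}2)_\tL$, and the claim is proved.

The crossings are over when $t>1.65\ell$.
By \eqref{Spin} and \eqref{dj}, the last term of \eqref{U0} then equals $z_{j-1}^\fr$.
This is the transfer of the tilt to the next pair.

\medskip
{\bf The linear operator}.
For $n=0$, let $\mathcal L$ be the linearization of \eqref{Sys} at $(\theta_{j-2}^\fr,0,1)$.
For $n\neq0$, let it consist of the principal parts of the linear terms and of the linearization of the principal nonlinear terms at the amplitudes \eqref{AmpSol}.
In the latter we let the derivatives act only on the exponentials.
Except in $(\xi-\eta)^2\nu_n$, we replace the factor $\tilde N$ by $N$.
The estimates above give \eqref{Contr} with $\delta=M^{-\gamma}$.

We invert $\mathcal L$ in the following order.
\begin{enumerate}
\item[1.] The part $n=0$ is solved by Lemma \ref{lem:lin} with $\Lambda_0=N_{j-2}$. In the triangle, the correction of $\theta_0$ solves the homogeneous wave equation with zero data, so (c) is preserved.
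\item[2.] The $\nu_n$ with $n\neq0,\pm n_*$ are found by division.
\item[3.] After elimination of $\nu_{n_*}$, the equations for $\theta_n,z_n$ with $n=(1,0,0,0)$ and $(0,1,0,0)$ form the system of Lemma \ref{lem:amp} with known sources.
\item[4.] The remaining $\theta_n,z_n$ now have known right-hand sides. They are found by division if $\xi\eta\neq0$, and by integration in $\beta$ or $\alpha$ otherwise. This preserves (a), and also the sizes \eqref{Sizes}, because $\omega$ is non-decreasing.
\end{enumerate}
Section \ref{sec:iter} therefore gives an approximate solution on $[0,2\ell]$ with negligible residual,
\begin{equation}\label{UA}
U^{[j]}=U_0+\OO(N^{-\gamma}).
\end{equation}
It equals \eqref{Free} for $t\leq2\ell_j$.
Its part $z_\tL$ vanishes for $t\leq\ell$, since $({\rm E}2)_\tL$ has no source before the crossings.
The induction hypothesis was not used in this subsection.

\subsection{Separated packets}\label{sec:sep}
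After the crossings, the two packets of frequency $N$ travel separately on a slower background $(w_0,\tau_0)$, where $w=(\theta,z)$.
With $\lambda_+=N$ and $\lambda_-=\tilde N$, we write
\begin{equation}\label{WKB}
w=w_0+\ve\sum_\pm W_\pm(s,t,\lambda_\pm\varphi_\pm),\qquad
\tau=\tau_0+\ve\sum_\pm\lambda_\pm^{-1}V_\pm(s,t,\lambda_\pm\varphi_\pm).
\end{equation}
The profiles are trigonometric polynomials of mean zero in their last variable $\vartheta$.
They are supported inside two disjoint tubes of characteristics, and the phases $\varphi_\pm(s,t)$ are needed only on these tubes.
The background, the phases, and the profiles are all unknowns.
We impose
\begin{equation}\label{Eik}
\dot\varphi_\pm=\pm c\varphi_\pm',\qquad c=\sqrt{\tau_0},
\end{equation}
and discard multiples of the residual of \eqref{Eik} and of its first derivatives from the other equations.
Then $\dot\varphi^2-c^2(\varphi')^2=0$ and $\ddot\varphi-c^2\varphi''=(\pm\dot c+cc')\varphi'$.

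Substitute \eqref{WKB} into \eqref{Sys}.
Every term with the power $\lambda^2$, including those coming from $Q$, contains $\dot\varphi^2-c^2(\varphi')^2$ and drops out.
Hence the terms which are nonlinear in the profiles are $\OO(N\ve^2)$.
The average in $\vartheta$ is therefore \eqref{Sys} for $(w_0,\tau_0)$, with additional terms $\OO(N\ve^2)$.
The oscillating part, divided by $\ve\lambda$ and by non-vanishing bounded factors, takes the form
\begin{equation}\label{Prof}
\begin{cases}
V_{\vartheta\vartheta}=B_1W_\vartheta+\OO(N^{-1}),\\
(\partial_t\mp c\partial_s)W_\vartheta=B_2W_\vartheta+B_3V_{\vartheta\vartheta}+\OO(N^{-1}).
\end{cases}
\end{equation}
The $B_i$ are smooth functions of $z_0,\partial w_0,\tau_0,\partial\tau_0,\varphi'$.
The coefficients $B_1$ and $B_3$ come from $Q$ and from $\tau''z$, respectively, and $\dot\tau_0$ enters only $B_2$, through $\ddot\varphi-c^2\varphi''$.
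All the error terms satisfy the corresponding Lipschitz bounds.

Suppose that on the tubes the background satisfies \eqref{Bg} and the pointwise bounds of an admissible solution, and that $\Lambda\geq\Lambda_0^C$.
As $c'$ is bounded, the condition $|\varphi'|\simeq1$ propagates along the characteristics.
Thus $|B_1|+|B_3|\leq C$ and $|B_2|\leq C(1+|\dot\tau_0|)$.
After elimination of $V$, the system \eqref{Prof} without its error terms is a linear ordinary differential equation along the characteristics, with propagator $\lesssim\Lambda_0^C$.
By induction on the number of derivatives, its solution with data $\OO(1)$ is $\OO(1)$.
We call such solutions, together with their phases, \emph{leading packets}.

In the same way we solve the linearization of \eqref{Eik} and \eqref{Prof}, without the error terms, at the leading packets.
Given the correction of the background, we find first that of $\varphi$, and then those of $W$ and $V$, with a loss $\Lambda^C$.
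This preserves the support of the profiles.

\subsection{Continuation up to time $T$}\label{sec:BC}
If $j=j_0$, then $T<2\ell$ and $U^{[j]}$ suffices. Let $j>j_0$.

\medskip
{\bf The interval $[1.8\ell,4\ell]$}.
Here the $(j-1)$-th pair collides.
We use the system of Section \ref{sec:A} with $j$ replaced by $j-1$, but we count the packets of index $j-2$ as part of the coefficient $n=0$, at the present scale $\Lambda=N_{j-2}^{C_1}$.
The triangle in (c) is still $|s|+t\leq20\ell$, and the part $n=0$ of $\mathcal L$ is still the linearization at $(\theta_{j-2}^\fr,0,1)$.
Only indices with $n_3=n_4=0$ occur and there are no secondary terms, so \eqref{Contr} holds with $\delta=M^{-\gamma}$.
The approximate solution $U^{[j-1]}$, computed with $PK$ in place of $K$, solves this system with negligible residual.
It satisfies (c) because $4\ell\leq\ell_{j-2}$.

To this system we add the packets \eqref{WKB}, taking the coefficient $n=0$ as their background.
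The tubes are formed by the characteristics of this background for $U^{[j-1]}$ which pass through $\alpha\in[\ell_j,4\ell_j]$, respectively $\beta\in[\ell_j,4\ell_j]$, at $t=2\ell$.
As $\tau_0=1+\OO(\ve_{j-1})$, they do not meet $\{\alpha\in I_{j-1}\}\cup\{\beta\in I_{j-1}\}$.
On the tubes $w_0=0$, so we may take $W$ odd and $V$ even under $\vartheta\mapsto\vartheta+\pi$.
The packets then act on the other unknowns only through (E3) with $n=0$, by a normalized term $\OO(N\ve^2/\ve_{j-1})=\OO(N^{-1})$.
In particular, they contribute nothing to the equations for $z$ outside the tubes.
We complete $\mathcal L$ by the triangular system of Section \ref{sec:sep}, and \eqref{Contr} remains true.

Let $\hat U$ consist of $U^{[j-1]}$ and of the leading packets which coincide, for $1.8\ell\leq t\leq2\ell$, with the terms of type $\tH$ in \eqref{U0}.
Its residual is $\OO(N^{-1})$.

On $[1.8\ell,2\ell]$ we can also regard $U^{[j]}$ as a solution of the present system with negligible residual.
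Indeed, its terms of type $\tC$, and those of type $\tH$ with $(n_3,n_4)\neq(0,0)$, vanish there.
Its other terms of type $\tH$ have the form \eqref{WKB} with phases $\alpha,\beta$.
We replace these by the solutions $\alpha+\OO(\ve)$ and $\beta+\OO(\ve)$ of \eqref{Eik}, and shift $\vartheta$ accordingly. This changes the profiles by $\OO(N\ve)$.
By \eqref{UA}, \eqref{Gamma}, and \eqref{dj}, its terms of type $\tL$ satisfy
\[
\theta_\tL=\theta_{j-1}^\fr+\OO(\ve),\qquad\nu_\tL=\OO(\ve),\qquad z_\tL=z_{j-1}^\fr+\OO(N^{-\gamma}d_{j-1}),
\]
coefficient by coefficient.
The sizes \eqref{Sizes} at level $j-1$ which are relevant here are at least $M^{-3}$ for $\theta$ and $\nu$, and at least $M^{-3}d_{j-1}$ for $z$.
Since $U^{[j-1]}$ is free for $t\leq2\ell$, we get $U^{[j]}-\hat U=\OO(N^{-\gamma/2})$ in the new normalization.

We join $U^{[j]}$ to $\hat U$ by a cutoff in $t\in[1.9\ell,2\ell]$, and apply Section \ref{sec:iter} with $\delta_0=N^{-\gamma/2}$.
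This continues the approximate solution up to $4\ell$ in the form
\begin{equation}\label{UB}
\hat U+\OO(N^{-\gamma/2}).
\end{equation}

By \eqref{Sizes}, \eqref{U0}, and \eqref{UA}, the functions represented by $U^{[j-1]}$ satisfy the assumptions of Lemma \ref{lem:exact} on $[-\frac14,4\ell]$, with $M$ in place of $N$ and $A=CP$.
The required bounds are written out in Section \ref{sec:NU}.
For large $K$, these functions therefore differ from the exact solution $(\uu_{j-1},\tau_{j-1})$ by a quantity whose derivatives of order $l$ are at most $C_lM^{4l}N^{-1}$.

\medskip
{\bf The interval $[3\ell,T]$}.
This step is needed only if $j\geq j_0+2$.
We change the scale to $\Lambda=M^{C_1}$, and regard everything except the two packets of frequency $N$ as the background in \eqref{WKB}.
The background, the phases, and the profiles are all given the size $1$.
By the induction hypothesis \eqref{C2},
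\[
\int_{-1/4}^T\|\dot\tau_{j-1}\|_{L^\infty}\dd t\leq CP\log M,\qquad
\int_{3\ell}^T\|\dot\tau_{j-1}\|_{L^\infty}\dd t\leq1+C\sum_{i=j_0}^{j-2}g_i\leq C\log M,
\]
with absolute constants $C$.
By Lemma \ref{lem:high}, $(\uu_{j-1},\tau_{j-1})$ satisfies \eqref{Bg} on $[3\ell,T]$ with $\Lambda_0=M^C$.
Note that this exponent does not depend on $P$.

Let $\check U$ consist of this exact solution and of the leading packets on it which have the data of \eqref{UB} at $t=3\ell$.
We use slightly narrower tubes than before. They remain disjoint because $T$ is small.
The residual of $\check U$ is $\OO(N^{-1})$.
Lemma \ref{lem:lin} and Section \ref{sec:sep} provide $\mathcal L^{-1}$, and \eqref{Contr} holds with $\delta=N^{-\gamma/2}$.

On $[3\ell,4\ell]$, the background of \eqref{UB} differs from that of $\check U$ by $\OO(N^{-\gamma/2})$.
By \eqref{Eik} and \eqref{Prof}, so do the phases and the profiles.
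We join the two by a cutoff in $t\in[3.5\ell,4\ell]$ and apply Section \ref{sec:iter} once more.
This continues the approximate solution up to $T$ in the form
\begin{equation}\label{UC}
\check U+\OO(N^{-\gamma/2}).
\end{equation}

\section{Non-uniqueness}\label{sec:NU}
\begin{proof}[Proof of Proposition \ref{Prop:cascade}]
Each of \eqref{UB} and \eqref{UC} coincides with the preceding approximation on an initial interval.
Hence \eqref{Free}, \eqref{UA}, \eqref{UB}, and \eqref{UC} define a smooth pair $(\uu_\ap,\tau_\ap)$ on $[-\frac14,T]$.
It has negligible residual, and satisfies $|\uu_\ap|=1$, $|\partial^l(\uu_\ap,\tau_\ap)|\leq C_lN^{4l}$, and $Y_n(0)\leq C_nN^n$.

In the coordinates $(\theta,z)$, the difference between $\uu_\ap$ and $\uu_{j-1}$ consists of two kinds of terms.
Those of the first kind have amplitude $\OO(\ve)$ and frequency $\OO(N)$.
By interpolation, their norm $\opnorm{\cdot}$ is $\lesssim M^C\ve N^{m-1}=M^CN^{-9\gamma}$.
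Those of the second kind have $C^2$ norm $\lesssim M^CN^{-\gamma/2}$.
Since $L^\infty\cap H^{m-2}$ is an algebra, we obtain
\[
\opnorm{\uu_\ap-\uu_{j-1}}\leq N^{-\gamma/3}.
\]
The term $-4N^{-1}r\sigma\e^{\ii(N\alpha+\tilde N\beta)}$ in \eqref{U0} is supported in $t\in I_j$, and its time derivative is at most $C\|\chi_j\|_{L^\infty}^2\leq Cg_j/\ell_j$.
Apart from this term and its conjugate, all contributions to $\dot\tau_\ap-\dot\tau_{j-1}$ are $\lesssim M^CN^{-\gamma/2}$, by \eqref{Sizes} and \eqref{WKB}. Thus
\[
\|(\dot\tau_\ap-\dot\tau_{j-1})(t)\|_{L^\infty}\leq Cg_j\ell_j^{-1}{\bf1}_{I_j}(t)+N^{-\gamma/3}.
\]
Together with the induction hypothesis, these bounds give $\opnorm{\uu_\ap-\uu_*}\leq\delta_*/2$ and $\int\|\dot\tau_\ap\|_{L^\infty}\dd t\leq CP\log N$.
We apply Lemma \ref{lem:exact} with $K_0=20$.
It yields the existence and admissibility of $(\uu_j,\tau_j)$, as well as \eqref{C1} and \eqref{C2}.
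The required $K$ and all the constants depend only on $P$ and $\gamma$, so one choice of $j_0$ works for every $j$.

Finally, let $t=4\ell_j$ and $\alpha\in I_j$. Then $q=g$, and \eqref{UA} gives
\[
|z_\ap-2\ve\,{\rm Re}(A\e^{\ii N\alpha})|\leq N^{-\gamma/2}\ve\zeta.
\]
By \eqref{Spin} and \eqref{Gamma}, we have $\max_\alpha|A|\geq2d\,\Gamma(g)/\|\chi_j\|_{L^1}\gtrsim g^{-3/2}\zeta$.
Since $A=\OO(\zeta)$ varies slowly compared with $\e^{\ii N\alpha}$, it follows that $\|z_\ap(4\ell_j)\|_{L^\infty}\gtrsim g^{-3/2}\ve\zeta$.
By \eqref{zeta} this exceeds $2N^{-5}$, which proves \eqref{C3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:NU}]
Let $\x_j$ be the primitive of $\uu_j$ with mean zero, so that $(\x_j,\tau_j)$ is a smooth solution on $[0,T]$.
By \eqref{C1}, $\x_j$ converges in $C^0([0,T];H^m)\cap C^1([0,T];H^{m-1})$ to some $\x^+$, and $\x_j''$ and $\dot{\x}_j'$ converge uniformly.
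By \eqref{Equ} and the algebra property of $L^\infty\cap H^{m-2}$, the tensions converge in $C^0([0,T];H^m)$ to some $\tau$ with $\frac12\leq\tau\leq2$.
Hence $(\x^+,\tau)$ is a solution of class $H^m$, and $\x^+\in C^2(\T\times[0,T])$.

Its initial velocity is not constant, because the tangent is within $\delta_*$ of $\uu_*$ in the norm $\opnorm{\cdot}$.
Its initial data are planar, because $(z_j^\fr,\dot z_j^\fr)|_{t=0}\to0$.
On the other hand, by \eqref{C1} and \eqref{C3}, the third component $z$ of $\partial_s\x^+$ satisfies
\[
\|z(4\ell_j)\|_{L^\infty}\geq N_j^{-5}-\sum_{i>j}N_i^{-\gamma/4}\geq N_j^{-5}-2N_j^{-P\gamma/4}>0
\]
for every $j\geq j_0$.
Let $\x^-$ be the reflection of $\x^+$ in the plane $\mathbb{R}^2\times\{0\}$.
Then $(\x^-,\tau)$ is a solution with the same initial data, and it is the limit of the reflected smooth solutions.
It differs from $\x^+$ at the times $4\ell_j$, which tend to $0$.
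\end{proof}

\end{document}
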